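\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vphi}{\varphi}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{Moment Measures via Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cordero-Erausquin and Klartag proved that a finite, centered Borel measure whose support spans $\R^n$
is the image of $e^{-\psi(x)}\,dx$ under $\nabla\psi$ for an essentially-continuous convex function $\psi$,
unique up to translation. We give a short, self-contained proof of the full theorem.
Essential continuity is equivalent to a single scalar identity, which says that the underlying
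variational problem is stationary under dilations of the epigraph of $\psi$. These dilations yield
both the essential continuity of a maximizer and the inequality behind uniqueness.
The argument uses no Brenier map, no second derivatives and no Santal\'o inequality.
\end{abstract}

\section{Introduction}

The purpose of this note is to give an elementary proof of the theorem of Cordero-Erausquin and
Klartag~\cite{CK} on moment measures. Their theorem grew out of the study of toric K\"ahler--Einstein
metrics and solitons by Wang and Zhu~\cite{WZ}, Donaldson~\cite{D} and Berman and Berndtsson~\cite{BB}.
It is the counterpart of Minkowski's theorem for log-concave functions, and it has become a working
tool in high-dimensional convexity, see for instance Chen and Klartag~\cite{ChK}.

\medskip
Write $\cC$ for the class of lower semi-continuous convex functions
$\psi:\R^n\to\R\cup\{+\infty\}$ with $0<\int e^{-\psi}<\infty$. Integrals are taken over $\R^n$ and with
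respect to Lebesgue measure unless indicated otherwise. An integrand containing the factor $e^{-\psi}$
is zero wherever $\psi=+\infty$. The following two notions are from~\cite{CK}.

\begin{defi}
The \emph{moment measure} of $\psi\in\cC$ is the image $\mu$ of $e^{-\psi(x)}\,dx$ under $\nabla\psi$.
Thus $\int b\,d\mu=\int b(\nabla\psi)\,e^{-\psi}$ for all Borel functions $b\ge0$.
\end{defi}

\begin{defi}
A convex function $\psi:\R^n\to\R\cup\{+\infty\}$ is \emph{essentially-continuous} if it is lower
semi-continuous everywhere, and continuous, as a map into $\R\cup\{+\infty\}$, outside a null set for the
Hausdorff measure $\cH^{n-1}$.
\end{defi}

Translations of $\psi$ do not affect its moment measure, and the addition of a constant only rescales it.
In all proofs we may therefore work with probability measures. The two statements below are
Proposition~1 and Theorem~2 of~\cite{CK}.

\begin{prop}\label{prop_nec}
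The moment measure of an essentially-continuous $\psi\in\cC$ has finite first moments and barycenter
zero, and no hyperplane contains its support.
\end{prop}

\begin{theo}\label{thm_main}
Suppose that a Borel measure $\mu$ on $\R^n$ has the following properties:
\begin{enumerate}
\item[(i)] its total mass is finite and positive;
\item[(ii)] its support spans $\R^n$;
\item[(iii)] $\int|y|\,d\mu(y)<\infty$ and $\int y\,d\mu(y)=0$.
\end{enumerate}
Then $\mu$ is the moment measure of an essentially-continuous function $\psi\in\cC$, and any two
such functions are translates of each other.
\end{theo}

We know of three earlier routes to Theorem~\ref{thm_main}. The original one maximizes, following~\cite{BB},
the functional
\begin{equation}\label{eq_I}
\cI_\mu(\psi)=\log\int e^{-\psi}-\int\psi^*\,d\mu ,
\end{equation}
where $\psi^*$ is the Legendre transform. There, a maximizer is found with the help of the
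Rogers--Shephard, Fradelizi and functional Santal\'o inequalities, and its essential continuity comes from
a local analysis at the boundary of its domain. Uniqueness uses the Brenier map, McCann's change of
variables formula with Aleksandrov Hessians, and Dubuc's description~\cite{Du} of equality in Pr\'ekopa's inequality.
Santambrogio~\cite{S} treats the dual problem, which involves entropy and a transport cost. His tools are
Kantorovich duality, displacement convexity and, again, a local construction at the boundary.
The third route is that of Rotem~\cite{R1,R2} and Falah and Rotem~\cite{FR}, who solve a more general
problem in which a boundary measure is prescribed as well. They simplify the compactness argument by
means of epi-convergence, and they rely on a general formula for the first variation of $\int e^{-\psi}$,
proved through the co-area formula for functions of bounded variation.

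\medskip
We keep the functional~\eqref{eq_I} and the overall plan of~\cite{CK}. The simplification comes from the dilations
\[
\psi(x)\ \longmapsto\ \lambda\,\psi(x/\lambda)\qquad(\lambda>0),
\]
which multiply $\psi^*$ by $\lambda$. Suppose that $\psi$ is finite near the origin and that its moment measure
is the probability measure $\mu$. The derivative of $\cI_\mu$ along these dilations is then
$n-\int(x\cdot\nabla\psi)\,e^{-\psi}$, and polar coordinates show that this number vanishes exactly when $\psi$
is essentially-continuous. Maximizers are thus essentially-continuous for the simplest of reasons.
In the proof of uniqueness, the difficulty is that a perturbation of $\psi$ may create mass outside
$\{\psi<+\infty\}$. A dilation pulls this mass back inside, at a cost given by the same
identity, and then only Fenchel's inequality is needed. Finally, the existence of a maximizer follows
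from Fenchel's inequality and weak compactness in $L^2$.

\medskip
Section~\ref{sec2} contains the scalar criterion and the proof of Proposition~\ref{prop_nec}.
Section~\ref{sec3} deals with Pr\'ekopa's inequality, and Theorem~\ref{thm_main} is proved in
Section~\ref{sec4}. Section~\ref{sec5} comments on related problems. Apart from textbook real analysis,
the only results used without proof are the basic facts (a)--(c) below. In particular, we prove the form of
Pr\'ekopa's inequality that we need, together with its equality case.

\section{A criterion for essential continuity}\label{sec2}

The Legendre transform of a function $u:\R^n\to\R\cup\{+\infty\}$, not identically $+\infty$, is
$u^*(y)=\sup_x\,[x\cdot y-u(x)]$. It is convex and lower semi-continuous. Directly from the definition,
the transform reverses order, $u^{**}\le u$, and Fenchel's inequality $u(x)+u^*(y)\ge x\cdot y$ holds.

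Let $\psi\in\cC$ and let $\Omega=\Omega_\psi$ be the interior of $\{\psi<+\infty\}$. This is a non-empty
convex set, its closure contains $\{\psi<+\infty\}$, and its boundary has volume zero.
We use the following facts, see \cite[Sections 7, 10, 12, 23 and 25]{Ro}.
\begin{enumerate}
\item[(a)] In $\Omega$, the function $\psi$ is locally Lipschitz and almost everywhere differentiable.
\item[(b)] If $x_0\in\Omega$ and $x\in\R^n$, then $\psi(x_0+s(x-x_0))\to\psi(x)$ as $s\to1^-$.
Consequently, two members of $\cC$ that agree almost everywhere are identical.
\item[(c)] $\psi^{**}=\psi$, and $\psi(x)+\psi^*(\nabla\psi(x))=x\cdot\nabla\psi(x)$ at every point of differentiability.
\end{enumerate}
Moreover, there are $a,c>0$ such that
\begin{equation}\label{eq_growth}
\psi(x)\ge a|x|-c\qquad(x\in\R^n).
\end{equation}
To see this, assume that $0\in\Omega$. The convex set $\{\psi\le\psi(0)+1\}$ has finite volume and non-empty interior,
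so it lies in some ball $\{|x|<R\}$. Outside this ball $\psi(x)\ge\psi(0)+|x|/R$ by convexity, and inside
it $\psi$ is bounded below by lower semi-continuity. It follows from~\eqref{eq_growth} that $\psi$ attains its minimum,
that $\psi e^{-\psi}$ is integrable, and that $\int e^{-\lambda\psi}$ may be differentiated in $\lambda>0$ under the integral sign.

\begin{lemma}\label{lem_crit}
Let $\psi\in\cC$ satisfy $\int e^{-\psi}=1$ and $0\in\Omega_\psi$, and let $\mu$ be its moment measure. Then
\begin{equation}\label{eq_crit}
\int\psi\,e^{-\psi}+\int\psi^*\,d\mu\ =\ \int(x\cdot\nabla\psi)\,e^{-\psi}\ \le\ n,
\end{equation}
and the three integrals converge absolutely. The inequality is an equality if and only if $\psi$ is essentially-continuous.
\end{lemma}

The inequality appears in \cite[Lemma 5]{CK}, where equality for essentially-continuous functions is
mentioned without proof. The criterion could also be extracted from the first variation formula
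of~\cite{R2} and a computation of Colesanti and Fragal\`a~\cite{CF}. Here is a direct argument.

\begin{proof}
For $\theta\in S^{n-1}$ let $r(\theta)=\sup\{s>0\,;\,s\theta\in\Omega\}\in(0,+\infty]$. By (b) and~\eqref{eq_growth},
\[
\beta(\theta):=\lim_{s\to r(\theta)^-}s^ne^{-\psi(s\theta)}=
\begin{cases}
r(\theta)^n\,e^{-\psi(r(\theta)\theta)}&\text{if } r(\theta)<\infty,\\
0&\text{if } r(\theta)=\infty,
\end{cases}
\]
and $\beta$ is bounded. The function $s\mapsto s^ne^{-\psi(s\theta)}$ is locally Lipschitz on $[0,r(\theta))$ and
vanishes at $0$. Its derivative is $(n-x\cdot\nabla\psi(x))\,e^{-\psi(x)}s^{n-1}$ whenever $\psi$ is differentiable at $x=s\theta$.
Since $x\cdot\nabla\psi(x)\ge\psi(x)-\psi(0)$ is bounded below, we may integrate in polar coordinates, which gives
\[
n-\int(x\cdot\nabla\psi)\,e^{-\psi}=\int_{S^{n-1}}\beta\,d\cH^{n-1}\in[0,\infty).
\]
Together with (c), this proves~\eqref{eq_crit} and the absolute convergence. Equality holds exactly when
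$\{\beta>0\}$ is $\cH^{n-1}$-null.

Now $\{\beta>0\}$ is the image of $D=\{x\in\partial\Omega\,;\,\psi(x)<+\infty\}$ under $x\mapsto x/|x|$.
The set $D$ is the set of discontinuities of $\psi$. Indeed, $\psi$ is continuous in $\Omega$ and, by lower
semi-continuity, wherever it is infinite, while each point of $D$ is a limit of points outside $\overline\Omega$.
The gauge $p$ of $\Omega$ is a finite convex function, so $x\mapsto x/|x|$ and $\theta\mapsto\theta/p(\theta)$ are
mutually inverse, locally Lipschitz maps between $\partial\Omega$ and $\{\theta\in S^{n-1}\,;\,p(\theta)>0\}$.
Hence $\{\beta>0\}$ is $\cH^{n-1}$-null if and only if $D$ is.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_nec}]
Assume that $\int e^{-\psi}=1$. Lemma~\ref{lem_crit}, applied to translates of $\psi$, gives
$\int((x-x_0)\cdot\nabla\psi)\,e^{-\psi}=n$ for every $x_0$ in the open set $\Omega$, with absolute convergence.
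Subtracting two of these identities, we find that every linear function is integrable, with integral zero,
against the moment measure.

A hyperplane containing the support would thus be of the form $\theta^\perp$, and $\theta\cdot\nabla\psi$
would vanish almost everywhere in $\Omega$. We exclude this as in \cite[Lemma 6]{CK}. Almost every line parallel to
$\theta$ misses the discontinuities of $\psi$. On almost every such line, $e^{-\psi}$ would be constant on the
interval where it is positive, and would tend to zero at its ends. These intervals would be empty, contrary to $\int e^{-\psi}=1$.
\end{proof}

\section{Pr\'ekopa's inequality and its tangent form}\label{sec3}

The goal of this section is the following inequality. It is the case of \cite[Theorem 8]{CK} that is needed for uniqueness.

\begin{theo}\label{thm_tangent}
Let $\psi_0,\psi_1\in\cC$. Suppose that $\psi_0$ is essentially-continuous with $\int e^{-\psi_0}=1$, and let $\mu$ be
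its moment measure. Then
\begin{equation}\label{eq_tangent}
\log\int e^{-\psi_1}\le\int(\psi_1^*-\psi_0^*)\,d\mu .
\end{equation}
\end{theo}

Translating a function adds a linear function to its Legendre transform. Hence Lemma~\ref{lem_crit} and
Proposition~\ref{prop_nec} show that $\psi_0^*\in L^1(\mu)$. As $\psi_1^*$ has an affine minorant, the right-hand side
of~\eqref{eq_tangent} is defined in $\R\cup\{+\infty\}$.

We begin with Pr\'ekopa's inequality~\cite{P} and the log-concave case of Dubuc's equality
statement~\cite{Du}. The proof is the classical induction by monotone parametrization, in the tradition of
Henstock and Macbeath~\cite{HM}. We include it because it gives the equality case in a few more lines.
Barycenters are used as in the Kneser--S\"uss proof of the Brunn--Minkowski theorem (see~\cite{Sch}), and one
concludes by the Cram\'er--Wold argument.

\begin{lemma}\label{lem_prekopa}
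Let $0<t<1$ and let $f_0,f_1,h\ge0$ be Borel functions on $\R^n$. Assume that $f_0,f_1$ are log-concave and
bounded by $Ce^{-a|x|}$ for some $C,a>0$, and that
\[
h((1-t)x+tz)\ge f_0(x)^{1-t}f_1(z)^t\qquad(x,z\in\R^n).
\]
Then $\int h\ge(\int f_0)^{1-t}(\int f_1)^t$. If all three integrals equal $1$, then $f_1$ agrees almost everywhere with a translate of $f_0$.
\end{lemma}

\begin{proof}
We prove the inequality for all $t$ by induction on $n$, the case $n=0$ being the hypothesis itself.
By homogeneity we may take $\int f_0=\int f_1=1$. Fix $\theta\in S^{n-1}$, and let $g_0(s),g_1(s),g(s)$ be the integrals of
$f_0,f_1,h$ over the hyperplane $\{x\cdot\theta=s\}$. By the induction hypothesis,
\[
g((1-t)s_0+ts_1)\ge g_0(s_0)^{1-t}g_1(s_1)^t\qquad(s_0,s_1\in\R).
\]
For the same reason, applied to the triple $(f_i,f_i,f_i)$, each $g_i$ is log-concave. It is therefore positive
and continuous on an open interval that carries all of its mass. The inverse $q_i:(0,1)\to\R$ of its distribution
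function is then $C^1$, with $g_i(q_i)\,q_i'=1$. With $q=(1-t)q_0+tq_1$, the arithmetic-geometric mean inequality yields
\[
\int h=\int_\R g\ \ge\ \int_0^1g(q)\,q'\ \ge\ \int_0^1\frac{(1-t)q_0'+tq_1'}{(q_0')^{1-t}(q_1')^t}\ \ge\ 1 .
\]
If $\int h=1$, then $q_0'=q_1'$. So $q_1-q_0$ is constant, equal to $\int_0^1(q_1-q_0)=v\cdot\theta$, where
$v=\int x\,(f_1(x)-f_0(x))\,dx$. Since $\theta$ was arbitrary, $f_1$ and $f_0(\cdot-v)$ have the same marginal in every
direction. They thus have the same Fourier transform, and agree almost everywhere.
\end{proof}

Given $\psi_0,\psi_1\in\cC$ and $0<t<1$, set
\begin{equation}\label{eq_interp}
\psi_t=\big((1-t)\psi_0^*+t\psi_1^*\big)^* .
\end{equation}
Fenchel's inequality gives $\psi_t((1-t)x+tz)\le(1-t)\psi_0(x)+t\psi_1(z)$, so Lemma~\ref{lem_prekopa} applies to
$e^{-\psi_0},e^{-\psi_1},e^{-\psi_t}$. A common minorant $a|x|-c$ of $\psi_0$ and $\psi_1$ is also a minorant of
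$\psi_t$, since the Legendre transform reverses order. In particular, $\psi_t\in\cC$.

We shall bound $\int e^{-\psi_t}$ from above by comparison with a perturbation whose effect is known exactly.
A comparison of this kind is used by Rotem~\cite{R1}, with the addition of a Euclidean ball to the level sets.
We use a dilation instead, and the comparison becomes a change of variables.

\begin{proof}[Proof of Theorem~\ref{thm_tangent}]
Write $\vphi_i=\psi_i^*$. After translating both functions by the same vector, we have $0\in\Omega_{\psi_0}$.
Redefining $\psi_1$ to be $+\infty$ outside $\{|x|\le R\}$ decreases $\vphi_1$, and the left-hand side
of~\eqref{eq_tangent} is recovered as $R\to\infty$. We may thus assume that $\psi_1=+\infty$ outside this ball.
Then $\vphi_1$ is finite and $R$-Lipschitz, hence $\mu$-integrable. On the other hand, $\psi_0\le M$ on some ball
$\{|x|\le\delta\}$ with $0<\delta<R$, so that $\vphi_0(y)\ge\delta|y|-M$. With $L=R/\delta-1>0$, the function
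\[
w=(1+L)\vphi_0-\vphi_1
\]
is therefore bounded below. Adding a constant to $\psi_1$ changes both sides of~\eqref{eq_tangent} equally,
so we may assume that $w\ge0$.

Let $0<t<1$ and $\lambda=1+Lt$. Where $\vphi_0$ is finite we have $(1-t)\vphi_0+t\vphi_1=\lambda\vphi_0-tw$, and so
\[
\psi_t(\lambda x)=\sup_{y\,;\ \vphi_0(y)<\infty}\Big\{\lambda\,[x\cdot y-\vphi_0(y)]+t\,w(y)\Big\}\qquad(x\in\R^n).
\]
We draw two conclusions from this formula and (c). First, $\psi_t(\lambda x)\ge\lambda\psi_0(x)$ because $w\ge0$.
Thus $\psi_t(\lambda x)=+\infty$ whenever $\psi_0(x)=+\infty$. Second, where $\psi_0$ is differentiable, the choice $y=\nabla\psi_0(x)$ gives
\[
\psi_t(\lambda x)\ge\psi_0(x)+t\,G(x),\qquad\text{with}\quad G=L\psi_0+w(\nabla\psi_0).
\]
Together they show that $\int e^{-\psi_t}\le\lambda^n\int e^{-tG}e^{-\psi_0}$. By Lemma~\ref{lem_prekopa} and the inequality $\log s\le s-1$,
\begin{equation}\label{eq_main}
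\log\int e^{-\psi_1}\ \le\ \frac1t\log\int e^{-\psi_t}\ \le\ nL+\int\frac{e^{-tG}-1}{t}\,e^{-\psi_0}.
\end{equation}
Since $\psi_0$ is essentially-continuous, Lemma~\ref{lem_crit} shows that $Ge^{-\psi_0}$ is integrable, with
\[
\int G\,e^{-\psi_0}=L\left(\int\psi_0\,e^{-\psi_0}+\int\vphi_0\,d\mu\right)+\int(\vphi_0-\vphi_1)\,d\mu
=nL+\int(\vphi_0-\vphi_1)\,d\mu .
\]
As $G$ is bounded below, $|e^{-tG}-1|/t\le C|G|$ for all $0<t<1$. By dominated convergence, the right-hand side
of~\eqref{eq_main} tends to $nL-\int Ge^{-\psi_0}=\int(\vphi_1-\vphi_0)\,d\mu$ as $t\to0^+$.
\end{proof}

\section{Uniqueness and existence}\label{sec4}

Throughout this section, $\mu$ is a probability measure with properties (ii) and (iii) of Theorem~\ref{thm_main}.
Uniqueness follows from the previous section by the midpoint argument of~\cite{CK}.

\begin{proof}[Proof of Theorem~\ref{thm_main}, uniqueness]
Let $\psi_0,\psi_1\in\cC$ be essentially-continuous, both with moment measure $\mu$. Then
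$\int e^{-\psi_0}=\int e^{-\psi_1}=1$. The function $\psi_{1/2}$ of~\eqref{eq_interp} satisfies
$\psi_{1/2}^*\le(\psi_0^*+\psi_1^*)/2$, so Theorem~\ref{thm_tangent} for the pair $(\psi_i,\psi_{1/2})$ gives
\[
\log\int e^{-\psi_{1/2}}\le\int\Big(\frac{\psi_0^*+\psi_1^*}{2}-\psi_i^*\Big)\,d\mu\qquad(i=0,1).
\]
The two right-hand sides are finite and add up to zero, hence $\int e^{-\psi_{1/2}}\le1$.
We are in the equality case of Lemma~\ref{lem_prekopa}. Thus $\psi_1$ agrees with a translate of $\psi_0$ almost everywhere, and
everywhere by (b).
\end{proof}

We turn to existence. For $\psi\in\cC$ the function $\psi^*$ has an affine minorant, so~\eqref{eq_I} defines
$\cI_\mu(\psi)\in\R\cup\{-\infty\}$. Since $\mu$ is a centered probability measure, this value does not change when
$\psi$ is translated or when a constant is added to it.

\begin{prop}\label{prop_max}
The supremum of $\cI_\mu$ over $\cC$ is finite and is attained.
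\end{prop}

We postpone the proof and first finish that of the theorem. Two variations of a maximizer are needed.
The first is the usual one, see \cite{GM}, \cite[Lemma 2.7]{BB} and~\cite{CK}. The second is the dilation.

\begin{proof}[Proof of Theorem~\ref{thm_main}, existence]
Let $\psi$ be a maximizer, normalized so that $\int e^{-\psi}=1$ and $0\in\Omega=\Omega_\psi$. Then $\vphi=\psi^*$ is $\mu$-integrable.

Let $b:\R^n\to[-1,1]$ be continuous and put $u_t=(\vphi+tb)^*$ for $0<t<1$. We have $\psi-t\le u_t\le\psi+t$, so $u_t\in\cC$,
and also $u_t^*\le\vphi+tb$. Jensen's inequality and the maximality of $\psi$ give
\begin{equation}\label{eq_EL}
\int_\Omega\frac{\psi-u_t}{t}\,e^{-\psi}\ \le\ \frac1t\log\int e^{-u_t}\ \le\ \int b\,d\mu .
\end{equation}
Fix a point $x\in\Omega$ where $\psi$ is differentiable, and choose $y_t$ with
\[
u_t(x)\le x\cdot y_t-\vphi(y_t)-t\,b(y_t)+t^2 .
\]
Then $(\psi(x)-u_t(x))/t\ge b(y_t)-t$. Moreover $x\cdot y_t-\vphi(y_t)\ge\psi(x)-3t$, so Fenchel's inequality gives
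$\psi(x+z)\ge\psi(x)+z\cdot y_t-3t$ for all $z$. Taking $z$ of length $\sqrt t$ in the direction of $y_t-\nabla\psi(x)$, we get
$\sqrt t\,|y_t-\nabla\psi(x)|\le3t+o(\sqrt t)$. Thus $y_t\to\nabla\psi(x)$ as $t\to0^+$.
The quotients $(\psi-u_t)/t$ are at least $-1$, and Fatou's lemma turns~\eqref{eq_EL} into
\[
\int b(\nabla\psi)\,e^{-\psi}\le\int b\,d\mu .
\]
The same holds for $-b$. Hence $\mu$ is the moment measure of $\psi$.

Next, for $\lambda>0$ the function $\lambda\psi(\cdot/\lambda)$ lies in $\cC$ and has Legendre transform $\lambda\vphi$. Therefore
\[
\cI_\mu\big(\lambda\psi(\cdot/\lambda)\big)=n\log\lambda+\log\int e^{-\lambda\psi}-\lambda\int\vphi\,d\mu
\]
is maximal at $\lambda=1$. Its derivative there, $n-\int\psi\,e^{-\psi}-\int\vphi\,d\mu$, must vanish.
By Lemma~\ref{lem_crit}, $\psi$ is essentially-continuous.
\end{proof}

Only Proposition~\ref{prop_max} is left. As in~\cite{FR}, we show that a maximizing sequence grows at least linearly,
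uniformly in the index. The relevant constant is, up to a factor of two, that of \cite[Lemma 14]{CK}:
\[
m=\min_{\theta\in S^{n-1}}\int\max\{\theta\cdot y,0\}\,d\mu(y)=\frac12\min_{\theta\in S^{n-1}}\int|\theta\cdot y|\,d\mu(y).
\]
The two expressions agree by (iii). The integrals are continuous in $\theta$, so $m>0$ by (ii).

\begin{lemma}\label{lem_coer}
Let $\psi:\R^n\to[0,+\infty]$ be convex with $\psi(0)=0$, and assume that $A=\int\psi^*\,d\mu$ is finite. Then $A\ge0$,
\[
\psi(x)\ge m|x|-A\quad(x\in\R^n),\qquad\text{and}\qquad\int e^{-\psi}\le C_\mu\,(1+A)^n,
\]
where $C_\mu=\int e^{1-m|x|}\,dx$.
\end{lemma}

\begin{proof}
Both $\psi$ and $\psi^*$ are non-negative, so $\psi(x)+\psi^*(y)\ge\max\{x\cdot y,0\}$. Integrating against $d\mu(y)$ gives the
first bound. The second follows from $\psi(x)\ge\psi(x)/(1+A)\ge m|x|/(1+A)-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_max}]
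Let $S$ be the supremum. The function equal to $0$ on the closed unit ball and to $+\infty$ elsewhere has
Legendre transform $|y|$, so $S>-\infty$. Take a maximizing sequence $(\psi_k)$ along which $\cI_\mu$ is finite,
normalized so that $\psi_k(0)=\min\psi_k=0$, and put $A_k=\int\psi_k^*\,d\mu$. By Lemma~\ref{lem_coer},
\[
\cI_\mu(\psi_k)\le\log C_\mu+n\log(1+A_k)-A_k .
\]
Hence $S<\infty$ and $(A_k)$ is bounded. The same lemma then gives $e^{-\psi_k(x)}\le Ce^{-m|x|}$ with $C$ independent of $k$.
Passing to a subsequence, we may assume that $A_k\to A$ and that $e^{-\psi_k}$ converges weakly in $L^2(\R^n)$ to
a function $f$. Because of the common exponential bound,
\[
\int f=\lim_{k\to\infty}\int e^{-\psi_k}=e^{S+A}.
\]
Define $\vphi=\liminf_k\psi_k^*$ pointwise and $\psi=\vphi^*$; it does not matter whether $\vphi$ is convex.
From $\vphi\ge\vphi(0)=0$ we get $\psi\ge\psi(0)=0$, and Fatou's lemma gives
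\[
\int\psi^*\,d\mu\le\int\vphi\,d\mu\le A .
\]
In particular $\int e^{-\psi}<\infty$, by Lemma~\ref{lem_coer}. For any ball $B$ and any $y\in\R^n$, Fenchel's inequality yields
\[
\int_Bf=\lim_{k\to\infty}\int_Be^{-\psi_k}\le\liminf_{k\to\infty}\int_Be^{\psi_k^*(y)-x\cdot y}\,dx=\int_Be^{\vphi(y)-x\cdot y}\,dx .
\]
At every Lebesgue point $x$ of $f$ we therefore have $f(x)\le\inf_ye^{\vphi(y)-x\cdot y}=e^{-\psi(x)}$.
Thus $\int e^{-\psi}\ge e^{S+A}$. It follows that $\psi\in\cC$ and $\cI_\mu(\psi)\ge S$.
\end{proof}

\section{Remarks on related problems}\label{sec5}

In the classical Minkowski problem, the dilations of a convex body $K$ produce the formula
$\int_{S^{n-1}}h_K\,dS_K=n\,\mathrm{Vol}_n(K)$, where $h_K$ is the support function and $S_K$ the surface area
measure (see~\cite{Sch}). This holds for every $K$, because $S_K$ accounts for the whole boundary.
Equality in~\eqref{eq_crit} is the corresponding formula for the epigraph of $\psi$. It can fail, because the
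moment measure ignores the vertical part of the boundary of the epigraph. When the origin lies in $\Omega_\psi$, all of
this vertical part contributes with the same sign. This is why one variation suffices to show that it is negligible.

\medskip
The same remark indicates the limits of the method. In the problem of Falah and Rotem~\cite{FR}, the vertical
part carries a prescribed measure on the sphere. One scalar identity can force that measure to vanish,
but cannot identify a non-zero one, and we do not recover their more general theorem.
Nor do we address the regularity of $\psi$, for which see~\cite{BB}, or its quantitative dependence on $\mu$, for which
see Bonnet and Rubinstein~\cite{BR}.

\end{document}
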